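\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title[A spin analog of the Kleshchev--Martin conjecture]{A spin analog of the Kleshchev--Martin conjecture on self-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $p$ be an odd prime. We prove that an irreducible spin module in characteristic $p$ over a double cover of the symmetric group has no self-extensions unless it is isomorphic to its twist by the sign. The same holds for the double cover of the alternating group, with the sign twist replaced by conjugation with an odd element. The remaining spin modules may have self-extensions, and we bound their number in every block. The proof expresses the character of a first order deformation through a cyclic cocycle of degree $p-1$ and then uses the homology of centralizers.
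\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finite group and let $\kk$ be an algebraically closed field of characteristic $p>2$. One of the first homological questions about a simple $\kk G$-module $D$ is whether $\Ext^1_G(D,D)$ vanishes, that is, whether $D$ is rigid. For the symmetric group $S_n$, the Kleshchev--Martin conjecture asserts that it always does. Kleshchev and Sheth, \cite{KS}, proved this for the modules labeled by partitions with fewer than $p$ rows. Geranios, Kleshchev, Morotti and Muth, \cite{GKMM}, handled many other families. The conjecture and its version for cyclotomic KLR algebras of affine type A are the subject of the recent preprint \cite{KM}.

The projective representations of $S_n$ and $A_n$ lead to Schur's double covers $\tS_n$ and $\tA_n$. A module over one of these groups is called a {\it spin} module if the central element $z$ of the cover acts by $-1$. Spin blocks are not KLR algebras of type A: they are governed by quiver Hecke superalgebras of twisted affine type, \cite{KKT}. Moreover, the literal analog of the conjecture fails for them. For example, the two-dimensional module over $\tA_5=\operatorname{SL}_2(5)$ has a nonsplit self-extension in characteristic $5$. Self-extensions of spin modules can be read off from the Brauer trees in weight one, \cite{M}, and from the Morita equivalences of Kleshchev and Livesey for RoCK blocks with abelian defect groups, \cite{KL}. We know of no earlier vanishing theorem for spin blocks of arbitrary core and weight.

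We prove such a theorem for all $n$ and all odd $p$. The simple spin modules carry an involution $D\mapsto D^\sigma$. It is the tensor product with the sign for $\tS_n$, and conjugation by an odd element for $\tA_n$. Our main result, Theorem \ref{Thm:main}, says that
$$D\not\cong D^\sigma\quad\Longrightarrow\quad \Ext^1_G(D,D)=0.$$
By Clifford theory, the $\sigma$-orbits for the two groups are in bijection, and an orbit of size one for either group corresponds to an orbit of size two for the other. So for every such pair of orbits the theorem applies to exactly one of the two groups.

The hypothesis cannot be dropped for any $p$, see Section \ref{SS_example}. We do not determine which of the modules with $D\cong D^\sigma$ have self-extensions. However, Theorem \ref{Thm:bound} bounds the total dimension of their self-extension spaces in a block by the number of strict partitions in that block with exactly one part divisible by $p$.

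\subsection{Ideas of proof}
A self-extension of $D$ is a deformation of $D$ over $\kk[\epsilon]/(\epsilon^2)$. The coefficient of $\epsilon$ in its character is a class function $f$ that determines the extension. If $D\not\cong D^\sigma$, then the difference $f-f\circ\sigma$ already determines it. This difference is supported on the permutations with pairwise distinct cycle lengths, and we examine those according to the number of cycles of length divisible by $p$.

If there are no such cycles, then $f$ vanishes by Maschke's theorem. If there is exactly one, a parity argument shows that the class does not contribute to the block of $D$. The main case is that of two or more such cycles. Here we use the identity
$$f(x)^p=\tau(x\otimes\ldots\otimes x),$$
where $\tau$ is a cyclic cocycle of degree $p-1$ attached to the deformation. It transfers the question from $x$ to the homology of the centralizer of $x^p$ with coefficients in a sign character. Every cycle of $x$ of length divisible by $p$ splits into $p$ cycles of $x^p$ of equal length, and this raises the lowest possible degree of that homology by $p-2$. For $p>3$, two such cycles push it beyond degree $p-1$. For $p=3$ the two degrees coincide, and we use an identity in the Hochschild complex of a polynomial ring instead.

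\begin{Rem}
Several ingredients have well-known origins. Traces were used to rule out self-extensions in the work on the no loop conjecture, \cite{Le}, \cite{ILP}, under finiteness assumptions on projective dimension that fail for group algebras. The fact that a deformation of an absolutely irreducible representation is determined by its character is due to Mazur and Carayol, see \cite{Car}. The cocycle $\tau$ is of the kind introduced by Connes, \cite{Co}. The decomposition over conjugacy classes goes back to Burghelea, \cite{B}. The tensor $x^{\otimes p}$ also underlies Kaledin's noncommutative Cartier map, \cite{Ka}. None of the results on the Kleshchev--Martin conjecture is used below.
\end{Rem}

\subsection{Structure of the paper}
Section \ref{S_covers} collects the classical facts about double covers that we need and states the two theorems. Section \ref{S_def} studies characters of first order deformations over an arbitrary algebra. In Section \ref{S_vanish} we prove the key vanishing result, Proposition \ref{Prop:key}. The theorems are deduced from it in Section \ref{S_proof}.

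\section{Double covers}\label{S_covers}
\subsection{Twisted group algebras}
Throughout, $\kk$ is an algebraically closed field of characteristic $p>2$, we have $n\geqslant 2$, and modules are finite dimensional.

Let $\tS_n$ be either of Schur's double covers of $S_n$. It is generated by a central element $z$ of order $2$ and elements $t_1,\ldots,t_{n-1}$, subject to
$$t_i^2=z^a,\qquad (t_it_{i+1})^3=z^a,\qquad t_it_j=zt_jt_i\quad (|i-j|>1),$$
where $a\in\{0,1\}$ is fixed. For $x\in\tS_n$, let $\bar x$ be its image in $S_n$ and let $|x|=|\bar x|\in\Z/2\Z$ be its parity. The even elements form the subgroup $\tA_n$. The {\it type} of $x$ is the cycle type of $\bar x$, with fixed points counted as cycles of length $1$.

Set $\T:=\kk\tS_n/(z+1)$ and let $\T^0=\kk\tA_n/(z+1)$ be its even part. The rescaling $t_i\mapsto\sqrt{-1}\,t_i$ identifies these algebras for the two values of $a$. We use the same letter for an element of $\tS_n$ and its image in $\T$. If $\bar x$ and $\bar y$ have disjoint supports, then
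\begin{equation}\label{eq:disjoint}
xy=(-1)^{|x||y|}yx\quad\text{in }\T.
\end{equation}

We treat two cases at once. In each of them we have a group $G$, an algebra $B$ and an involutive automorphism $\sigma$ of $B$.
\begin{itemize}
\item[(S)] $G=\tS_n$, $B=\T$, and $\sigma(x)=(-1)^{|x|}x$.
\item[(A)] $G=\tA_n$, $B=\T^0$, and $\sigma(x)=t_1xt_1^{-1}$.
\end{itemize}
The spin $G$-modules are the $B$-modules. Since $B$ is a direct factor of $\kk G$, extensions between them can be computed over $B$. We write $D^\sigma$ for the twist of a $B$-module $D$ by $\sigma$.

A permutation is called {\it admissible} if it is odd in case (S) and even in case (A). The same term is applied to its lifts and to its type.

\subsection{A character of the centralizer}
Let $h\in S_n$ have $r_m$ cycles of length $m$. Its centralizer in $S_n$ is $Z(h)=\prod_m(\Z/m\Z)\wr S_{r_m}$. Define characters $\omega_h,\eta_h:Z(h)\rightarrow\{\pm1\}$ by
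$$\tilde c\,\tilde h\,\tilde c^{-1}=\omega_h(c)\tilde h\quad\text{in }\T,\qquad \eta_h(c):=\omega_h(c)\sgn(c)^{|h|+1},$$
where the tildes denote arbitrary lifts. For admissible $h$, we have $\eta_h=\omega_h$ in case (S) and $\eta_h=\omega_h\sgn$ in case (A).

\begin{Lem}\label{Lem:eta}
The character $\eta_h$ is the product of the sign characters of the quotients $S_{r_m}$ of $Z(h)$.
\end{Lem}
\begin{proof}
It is enough to evaluate $\eta_h$ on generators. Let $c$ be a cycle of $h$. By (\ref{eq:disjoint}), $\omega_h(c)=(-1)^{|c|(|h|-|c|)}$. Hence $\eta_h(c)=(-1)^{|c|(1-|c|)}=1$.

Now let $c_1,c_2$ be two cycles of $h$ of length $m$. Let $s$ be an involution supported on these two cycles that interchanges them. Then $|s|=m$ and $|c_i|=m-1$ modulo $2$. Choose $\tilde c_2:=\tilde s\tilde c_1\tilde s^{-1}$. As $\tilde s^2$ is central, conjugation by $\tilde s$ interchanges $\tilde c_1$ and $\tilde c_2$. Write $\tilde h=\tilde c_1\tilde c_2y$, so that $|y|=|h|$. By (\ref{eq:disjoint}), $\omega_h(s)=(-1)^{m-1+m|h|}$. Multiplying by $\sgn(s)^{|h|+1}=(-1)^{m(|h|+1)}$, we get $\eta_h(s)=-1$.
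\end{proof}

\subsection{Skew traces and blocks}\label{SS_skew}
A {\it skew trace} is a linear function $\phi$ on $B$ with $\phi(ab)=\phi(ba)$ and $\phi\circ\sigma=-\phi$. Equivalently, $\phi$ vanishes on the elements of $G$ that are not admissible, and
\begin{equation}\label{eq:skew}
\phi(cxc^{-1})=\sgn(\bar c)^{|x|+1}\phi(x)
\end{equation}
for all admissible $x$ and all $c\in\tS_n$.

By Lemma \ref{Lem:eta}, a skew trace vanishes at $x$ unless the type of $x$ is {\it strict}, meaning that its parts are distinct. The same lemma shows that, for every admissible strict partition $\mu$, there is a skew trace $\delta_\mu$ equal to $\pm1$ on the elements of type $\mu$ and to $0$ on the other elements of $G$. The functions $\delta_\mu$ form a basis of the space of skew traces. They make sense in characteristic $0$ as well.

We need two classical results. The first is due to Schur, \cite{S}, see also \cite[Chapter 8]{HH}.
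\begin{itemize}
\item[(F1)] The $\sigma$-orbits of ordinary irreducible spin characters of $G$ are labeled by the strict partitions of $n$, compatibly with restriction from $\tS_n$ to $\tA_n$. For admissible $\mu$, the orbit consists of two characters $\chi_\mu^\pm$, and $\chi^+_\mu-\chi^-_\mu$ is a nonzero multiple of $\delta_\mu$.
\end{itemize}
The {\it $p$-bar core} of a strict partition is obtained by repeating the following operations, within strict partitions, for as long as possible: subtract $p$ from a part, deleting it if it becomes $0$, or delete two parts with sum $p$. The second result is part of the classification of spin blocks by Humphreys, \cite{H}, and Cabanes, \cite{Cab}.
\begin{itemize}
\item[(F2)] If two irreducible spin characters of $\tS_n$ lie in the same $p$-block, then their labels have the same $p$-bar core.
\end{itemize}

By a {\it superblock} we mean the sum $e$ of a $\sigma$-orbit of block idempotents of $B$. In both cases, the superblocks are the primitive idempotents of the even part of the center of $\T$. By (F2), all labels of the ordinary characters belonging to $e$ have the same $p$-bar core. We call it the core of $e$.

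\begin{Lem}\label{Lem:block}
Let $e$ be a superblock and let $\phi$ be a skew trace such that $\phi(ea)=\phi(a)$ for all $a\in B$. If $\phi$ is nonzero at an element of type $\mu$, then $\mu$ is admissible and strict, and its $p$-bar core is the core of $e$.
\end{Lem}
\begin{proof}
Lift $e$ to a central idempotent $\hat e$ over a sufficiently large complete discrete valuation ring of characteristic $0$ with residue field $\kk$. By (F1), the function $a\mapsto\delta_\mu(\hat ea)$ is $\delta_\mu$ if the characters $\chi^\pm_\mu$ belong to $e$, and is zero otherwise. The same then holds over $\kk$. It remains to expand $\phi$ in the basis $\delta_\mu$.
\end{proof}

\subsection{Main results}
Let $G$ be $\tS_n$ or $\tA_n$.

\begin{Thm}\label{Thm:main}
Let $D$ be a simple spin $\kk G$-module with $D\not\cong D^\sigma$. Then $\Ext^1_G(D,D)=0$.
\end{Thm}

\begin{Thm}\label{Thm:bound}
Let $e$ be a superblock with core $\kappa$. Let $N_e$ be the number of admissible strict partitions of $n$ that have $p$-bar core $\kappa$ and exactly one part divisible by $p$. Then
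$$\sum_D\dim\Ext^1_G(D,D)\leqslant N_e,$$
where $D$ runs over the simple $eB$-modules. Moreover, any nonsplit self-extension of such a module remains nonsplit over some cyclic $p$-subgroup of $G$ whose image in $S_n$ is generated by a power of a single cycle.
\end{Thm}

\section{Deformations and cyclic homology}\label{S_def}
In this section $B$ is an arbitrary finite dimensional $\kk$-algebra.

\subsection{First order traces}
Let $\rho:B\rightarrow\End(M)$ be a representation. A {\it deformation} of $M$ is a linear map $\rho':B\rightarrow\End(M)$ such that
\begin{equation}\label{eq:der}
\rho'(ab)=\rho'(a)\rho(b)+\rho(a)\rho'(b).
\end{equation}
In other words, $\rho+\epsilon\rho'$ is a representation over $\kk[\epsilon]/(\epsilon^2)$. Note that $\rho'(1)=0$. The space $\Ext^1_B(M,M)$ is the quotient of the space of deformations by the inner ones, $a\mapsto[X,\rho(a)]$.

\begin{defi}
For a class $\xi\in\Ext^1_B(M,M)$ represented by $\rho'$, set $f_\xi(a):=\tr\rho'(a)$. A function of this form is called a {\it first order trace}.
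\end{defi}

The function $f_\xi$ depends only on $\xi$, and does so linearly. It satisfies $f_\xi(ab)=f_\xi(ba)$. It vanishes on every subalgebra over which $\xi$ splits, in particular, on every semisimple subalgebra. If $M=M_1\oplus M_2$, then the diagonal blocks of $\rho'$ are deformations of $M_1$ and $M_2$, and $f_\xi$ is the sum of their first order traces.

\begin{Lem}\label{Lem:inj}
Let $D_1,\ldots,D_r$ be pairwise non-isomorphic simple $B$-modules, and let $\xi_i\in\Ext^1_B(D_i,D_i)$. If $\sum_if_{\xi_i}=0$, then $\xi_i=0$ for all $i$.
\end{Lem}
\begin{proof}
Choose a semisimple subalgebra $S\subset B$ complementary to the radical. We can represent $\xi_i$ by a deformation $\rho_i'$ that vanishes on $S$. Then, for $s\in S$ and $a\in B$,
$$0=\sum_if_{\xi_i}(sa)=\sum_i\tr\big(\rho_i(s)\rho'_i(a)\big).$$
Since $S$ surjects onto $\prod_i\End(D_i)$, we get $\rho_i'(a)=0$ for all $i$.
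\end{proof}

\subsection{A cyclic cocycle}
We follow the conventions of \cite{Lo}. The spaces $C_m(B):=B^{\otimes(m+1)}$ form a cyclic vector space, with differential and cyclic operator
\begin{align*}
b(a_0\otimes\ldots\otimes a_m)&=\sum_{i=0}^{m-1}(-1)^ia_0\otimes\ldots\otimes a_ia_{i+1}\otimes\ldots\otimes a_m\\
&\qquad+(-1)^ma_ma_0\otimes a_1\otimes\ldots\otimes a_{m-1},\\
t(a_0\otimes\ldots\otimes a_m)&=(-1)^ma_m\otimes a_0\otimes\ldots\otimes a_{m-1}.
\end{align*}
For any cyclic vector space $C$, we write $HH_*(C)$ for the homology of $(C,b)$. We write $H^\lambda_*(C)$ for the homology of Connes' complex $C^\lambda:=C/(1-t)C$.

Given a deformation $\rho'$, define a linear function $\tau$ on $C_{p-1}(B)$ by
$$\tau(a_0\otimes\ldots\otimes a_{p-1}):=\tr\big(\rho'(a_0)\rho'(a_1)\ldots\rho'(a_{p-1})\big).$$

\begin{Prop}\label{Prop:tau}
Let $f=\tr\rho'$ and $x\in B$.
\begin{enumerate}
\item We have $\tau\circ t=\tau$ and $\tau\circ b=0$. So $\tau$ descends to $H^\lambda_{p-1}(C(B))$.
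\item The element $x^{\otimes p}$ is a cycle in $C^\lambda(B)$.
\item We have $\tau(x^{\otimes p})=f(x)^p$.
\end{enumerate}
\end{Prop}
\begin{proof}
The equality $\tau\circ t=\tau$ holds because $p-1$ is even. Given $a_0,\ldots,a_p$, let $T_i$ be the trace of the product $\rho'(a_0)\ldots\rho'(a_p)$ with the factor $\rho'(a_i)$ replaced by $\rho(a_i)$. By (\ref{eq:der}),
$$\tau\big(b(a_0\otimes\ldots\otimes a_p)\big)=\sum_{i=0}^{p-1}(-1)^i(T_i+T_{i+1})-(T_p+T_0)=0.$$
This proves (1).

For $0\leqslant i\leqslant p-2$, let $y_i\in C_{p-2}(B)$ be the tensor with $x^2$ in position $i$ and $x$ in all other positions. We have $ty_i=-y_{i+1}$ for $i<p-2$, so $y_i=(-1)^iy_0$ in $C^\lambda(B)$. Hence, in that complex,
$$b(x^{\otimes p})=\sum_{i=0}^{p-2}(-1)^iy_i+y_0=py_0=0,$$
which is (2). Finally, (3) follows from the identity $\tr(X^p)=(\tr X)^p$ in characteristic $p$.
\end{proof}

In positive characteristic, Connes' complex does not compute cyclic homology in all degrees. The next lemma contains the comparison that we need.

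\begin{Lem}\label{Lem:connes}
Let $C$ be a cyclic vector space over $\kk$ with $HH_i(C)=0$ for all $i\leqslant p-1$. Then $H^\lambda_{p-1}(C)=0$.
\end{Lem}
\begin{proof}
Let $HC_*(C)$ be the homology of the cyclic bicomplex. Connes' exact sequence
$$HH_i(C)\rightarrow HC_i(C)\rightarrow HC_{i-2}(C),$$
see \cite[Sections 2.2, 2.5]{Lo}, shows by induction that $HC_i(C)=0$ for $i\leqslant p-1$.

The $q$th row of the bicomplex computes the homology of $\Z/(q+1)\Z$ with coefficients in $C_q$. For $q\leqslant p-2$, this row is therefore a resolution of $C_q^\lambda$. Consider the kernel of the projection from the total complex onto $C^\lambda$. Its rows with $q\leqslant p-2$ are exact, and its other rows lie in total degrees at least $p-1$. So the kernel has no homology in degree $p-2$. It follows that $HC_{p-1}(C)\rightarrow H^\lambda_{p-1}(C)$ is surjective.
\end{proof}

\subsection{An identity in characteristic $3$}
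\begin{Prop}\label{Prop:three}
Let $p=3$ and let $f$ be a first order trace on $B$. Suppose that each of $x_1,y_1\in B$ commutes with each of $x_2,y_2\in B$, and that $x_i^3=y_i^3$ for $i=1,2$. Then
$$f(x_1x_2)-f(y_1x_2)-f(x_1y_2)+f(y_1y_2)=0.$$
\end{Prop}
\begin{proof}
For commuting elements $a,c$ of an algebra, set
$$\zeta(c;a):=ca\otimes a\otimes a+c\otimes a\otimes a^2.$$
Then $b\zeta(c;a)=3ca^2\otimes a-c\otimes a^3=-c\otimes a^3$. Consider the following element of $C_2(\kk[X,Y])$:
\begin{align*}
\theta:={}&\zeta(1;XY)-\zeta(Y^3;X)-\zeta(X^3;Y)\\
&-\tfrac12\big(1\otimes X^3\otimes Y^3+1\otimes Y^3\otimes X^3\big).
\end{align*}
Both tensors in the second line have boundary $X^3\otimes Y^3+Y^3\otimes X^3-1\otimes X^3Y^3$. Therefore $b\theta=0$.

The cycle $\theta$ has bidegree $(3,3)$ and is invariant under the interchange of $X$ and $Y$. The antisymmetrization map identifies the second Hochschild homology of $\kk[X,Y]$ with the space of $2$-forms, in any characteristic, \cite[Theorem 3.2.2]{Lo}. The component of bidegree $(3,3)$ is spanned by $X^2Y^2dX\wedge dY$, which changes sign under the interchange. So $\theta$ is a boundary.

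Now substitute commuting elements $x,y\in B$ for $X,Y$ and apply $\tau$. This function kills boundaries, as well as the tensors with a factor equal to $1$. By Proposition \ref{Prop:tau}, we get
$$f(xy)^3=\tau\big(\zeta(y^3;x)\big)+\tau\big(\zeta(x^3;y)\big).$$
The first summand depends on $y$ only through $y^3$, and the second depends on $x$ only through $x^3$. Hence the alternating sum of $f(xy)^3$ over $x\in\{x_1,y_1\}$ and $y\in\{x_2,y_2\}$ is zero. The claim follows because cubing is additive and injective on $\kk$.
\end{proof}

\section{Vanishing of first order traces}\label{S_vanish}
We return to the triple $(G,B,\sigma)$ of Section \ref{S_covers}.

\subsection{Statement}
\begin{Prop}\label{Prop:key}
Let $f$ be a first order trace on $B$ and set $\phi:=f-f\circ\sigma$. If $\phi(x)\neq0$ for some $x\in G$, then the type of $x$ is admissible, is strict, and has exactly one part divisible by $p$.
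\end{Prop}

Since $\phi$ is a skew trace, the type must be admissible and strict. If it has no part divisible by $p$, then the order of $x$ is prime to $p$. In that case $x$ and $\sigma(x)$ each generate a semisimple subalgebra of $B$, and $\phi(x)=0$.

So for the rest of this section we assume that the type of $x$ is admissible and strict, and has two parts $pm_1\neq pm_2$. We have to show that $\phi(x)=0$. Set $h:=\bar x^p$. This permutation is admissible because $p$ is odd.

\subsection{Homology of the centralizer}
A cycle of $\bar x$ of length $pm$ gives $p$ cycles of $h$ of length $m$. A cycle of length prime to $p$ gives one cycle of the same length. Thus, for $m=m_1,m_2$, the number $r$ of cycles of $h$ of length $m$ satisfies
\begin{equation}\label{eq:r}
r=p,\qquad\text{or}\qquad r=p+1\text{ and }p\nmid m.
\end{equation}

\begin{Lem}\label{Lem:homology}
We have $H_i(Z(h),\eta_h)=0$ for $i<2p-4$.
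\end{Lem}
\begin{proof}
By Lemma \ref{Lem:eta} and the K\"unneth formula, it suffices to show that, under condition (\ref{eq:r}),
$$H_i\big((\Z/m\Z)\wr S_r,\sgn\big)=0\quad\text{for }i<p-2.$$
Here $\sgn$ is the sign character of $S_r$. We use the spectral sequence with
$$E^2_{ij}=H_i\big(S_r,H_j((\Z/m\Z)^r,\kk)\otimes\sgn\big).$$

First, let $0<j<p-2$. If $p\nmid m$, then the coefficient module is zero. Otherwise, $r=p$. The coefficient module is then a sum of lines indexed by the tuples $(j_1,\ldots,j_p)$ of non-negative integers with sum $j$, and $S_p$ permutes these lines. The stabilizer of a line is a proper Young subgroup, so its order is prime to $p$. It contains a transposition of two zero entries, which acts on the line by $-1$. By Shapiro's lemma, $E^2_{ij}=0$ for all $i$.

Now let $j=0$. The subgroup $F:=\mathbb{F}_p\rtimes\mathbb{F}_p^\times$ of $S_r$ contains a Sylow $p$-subgroup. So $H_i(S_r,\sgn)$ is a quotient of $H_i(F,\sgn)$. The group $\mathbb{F}_p^\times$ acts on $H_{2l-1}(\mathbb{F}_p,\kk)$ and $H_{2l}(\mathbb{F}_p,\kk)$ by $u\mapsto u^l$, and $\sgn$ restricts to $u\mapsto u^{(p-1)/2}$. Hence nonzero homology requires $l\geqslant(p-1)/2$, that is, $i\geqslant p-2$.
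\end{proof}

\subsection{The case $p>3$}
Let $K$ be the conjugacy class of $h$ in $S_n$. Let $C_K\subset C(B)$ be spanned by the tensors $x_0\otimes\ldots\otimes x_m$ with $x_i\in G$ and $\bar x_0\ldots\bar x_m\in K$. This is a cyclic subspace, and the diagonal action of $\sigma$ is an involutive automorphism of it. So the $(-1)$-eigenspace $C^-_K$ is a cyclic subspace of $C(B)$.

\begin{Lem}\label{Lem:HH}
We have $HH_*(C_K^-)\cong H_*(Z(h),\eta_h)$.
\end{Lem}
\begin{proof}
Set $\bar G:=G/\langle z\rangle$. This group acts on $B$ from the right by conjugation. The assignment
$$x_0\otimes\ldots\otimes x_m\mapsto(x_1\ldots x_mx_0)\otimes[\bar x_1|\ldots|\bar x_m]$$
is well defined, as replacing any $x_i$ by $zx_i$ changes the sign of both sides. It is bijective and matches the faces. So it identifies $(C(B),b)$ with the bar complex of $\bar G$ with coefficients in $B$. Therefore $HH_*(C_K)=H_*(\bar G,B_K)$, where $B_K$ is the span of the lifts of the elements of $K$. As an $S_n$-module, $B_K$ is induced from the character $\omega_h$ of $Z(h)$.

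In case (S), the class $K$ is odd, and so $C_K^-=C_K$. In case (A), the action of $\sigma$ on $H_*(A_n,B_K)$ is the natural action of the generator of $S_n/A_n$. Since $p$ is odd, its $(-1)$-eigenspace is $H_*(S_n,B_K\otimes\sgn)$. In both cases Shapiro's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:key} for $p>3$]
We have $2p-4>p-1$. By Lemmas \ref{Lem:homology} and \ref{Lem:HH}, $HH_i(C_K^-)=0$ for $i\leqslant p-1$. Lemma \ref{Lem:connes} gives $H^\lambda_{p-1}(C_K^-)=0$.

The element $x^{\otimes p}-\sigma(x)^{\otimes p}$ lies in $C_K^-$, which is a direct summand of the cyclic vector space $C(B)$. By Proposition \ref{Prop:tau}(2), this element is a cycle in Connes' complex of $C_K^-$, and hence a boundary. Applying $\tau$, we obtain $f(x)^p=f(\sigma(x))^p$. So $\phi(x)=0$.
\end{proof}

\subsection{The case $p=3$}
We will use the following observation.
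\begin{itemize}
\item[($*$)] If $u\in\tS_n$ has odd order and $\bar u$ commutes with $\bar y$, then $u$ commutes with $y$.
\end{itemize}
Indeed, $yuy^{-1}$ is either $u$ or $zu$, and the latter element has even order.

\begin{proof}[Proof of Proposition \ref{Prop:key} for $p=3$]
We construct four elements to which Proposition \ref{Prop:three} applies.

{\it Step 1}. For $i=1,2$, write $3m_i=d_i3^{e_i}$ with $3\nmid d_i$. Identify the support of the corresponding cycle of $\bar x$ with $\Z/d_i\Z\times\Z/3^{e_i}\Z$, so that $\bar x$ acts on it by the translation by $(1,1)$. Let $\bar u_i$ act on this set by the translation by $(0,1)$ and fix all other points. Let $u_i\in\tA_n$ be its lift of odd order. Define $w$ by $x=wu_1u_2$. By ($*$), the elements $w,u_1,u_2$ commute.

Let $\bar s_i$ be the involution of the same set that interchanges $(a,3j)$ and $(a,3j+1)$ for all $a,j$, and fixes all other points. It commutes with $\bar w$, with $\bar u_i^3$ and with $\bar u_{3-i}$, hence with $h$. The cycles of $h$ on this set are given by the three residues of the second coordinate modulo $3$, and $\bar s_i$ transposes two of them. By Lemma \ref{Lem:eta},
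$$\eta_h(\bar s_i)=-1.$$

{\it Step 2}. Choose lifts $s_i$ and set $v_i:=s_iu_is_i^{-1}\in\tA_n$. By ($*$), $s_i$ commutes with $u_i^3$, $u_{3-i}$ and $v_{3-i}$. In particular, $v_i^3=u_i^3$. Again by ($*$), $w$ commutes with $v_1$ and $v_2$. Also, each of $u_1,v_1$ commutes with each of $u_2,v_2$. So the elements
$$x_1:=wu_1,\qquad y_1:=wv_1,\qquad x_2:=u_2,\qquad y_2:=v_2$$
of $G$ satisfy the hypotheses of Proposition \ref{Prop:three}. Both $f$ and $f\circ\sigma$ are first order traces, and therefore
\begin{equation}\label{eq:four}
\phi(wu_1u_2)-\phi(wv_1u_2)-\phi(wu_1v_2)+\phi(wv_1v_2)=0.
\end{equation}

{\it Step 3}. In $\T$ we have $s_iws_i^{-1}=\pm w$. Conjugating $x^3=w^3u_1^3u_2^3$ by $s_i$ shows that the sign is $\omega_h(\bar s_i)$. By (\ref{eq:skew}), replacing $u_i$ with $v_i$ in any of the arguments in (\ref{eq:four}) multiplies the value of $\phi$ by $\eta_h(\bar s_i)=-1$. So (\ref{eq:four}) reads $4\phi(x)=0$.
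\end{proof}

\section{Proofs of Theorems \ref{Thm:main} and \ref{Thm:bound}}\label{S_proof}
\subsection{Modules that are not $\sigma$-stable}
For a partition $\mu$, let $\ell(\mu)$ be its number of parts and let $\ell'(\mu)$ be its number of parts prime to $p$.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $e$ be the superblock containing $D$, and hence also $D^\sigma$.

{\it Step 1}. Let $\phi_0$ be the difference of the $\kk$-valued characters of $D$ and $D^\sigma$. This is a skew trace. It is nonzero because the two simple modules are not isomorphic. A $\kk$-valued character takes the same value on a group element and on its $p'$-part. So $\phi_0$ is nonzero at some element of order prime to $p$. Let $\nu$ be the type of that element. Then $\ell(\nu)=\ell'(\nu)$. By Lemma \ref{Lem:block}, $\nu$ is admissible and strict, and its $p$-bar core is the core of $e$.

{\it Step 2}. Let $\mu$ be any admissible strict partition of $n$ with the same $p$-bar core. We claim that the number of its parts divisible by $p$ is even. Each operation in the definition of the core changes $\ell'$ by $0$ or $2$. Therefore $\ell'(\mu)\equiv\ell'(\nu)$ modulo $2$. Permutations of types $\mu$ and $\nu$ have the same parity, so $\ell(\mu)\equiv\ell(\nu)$ modulo $2$ as well. Thus $\ell(\mu)-\ell'(\mu)$ is even.

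{\it Step 3}. Let $\xi\in\Ext^1_B(D,D)$ and set $\phi:=f_\xi-f_\xi\circ\sigma$. The idempotent $e=\sigma(e)$ acts as the identity on any self-extension of $D$, so $\phi(ea)=\phi(a)$ for all $a$. Suppose that $\phi$ is nonzero at an element of type $\mu$. By Proposition \ref{Prop:key}, exactly one part of $\mu$ is divisible by $p$. This contradicts Lemma \ref{Lem:block} combined with Step 2. So $\phi=0$.

Finally, $f_\xi\circ\sigma$ is the first order trace of a self-extension of $D^\sigma$. Lemma \ref{Lem:inj}, applied to the pair $D,D^\sigma$, shows that $\xi=0$.
\end{proof}

\subsection{Modules that are $\sigma$-stable}
\begin{Lem}\label{Lem:stable}
Let $D$ be a simple $B$-module and let $\xi\in\Ext^1_B(D,D)$. Then $f_\xi$ is a skew trace.
\end{Lem}
\begin{proof}
By Theorem \ref{Thm:main}, we may assume that $D\cong D^\sigma$.

In case (S), Clifford theory shows that the restriction of $D$ to $\T^0$ is the sum of two non-isomorphic conjugate simple modules. By case (A) of Theorem \ref{Thm:main}, neither has a nonsplit self-extension. The restriction of $f_\xi$ to $\T^0$ is a sum of first order traces of these two modules, so it is zero. This means that $f_\xi\circ\sigma=-f_\xi$.

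In case (A), the induced module $\T\otimes_{\T^0}D$ is the sum of two non-isomorphic simple modules that differ by the sign twist. By case (S) of Theorem \ref{Thm:main}, the first order trace of the induced deformation is zero. Its restriction to $\T^0$ is $f_\xi+f_\xi\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:bound}]
By Lemma \ref{Lem:inj}, the assignment $\xi\mapsto f_\xi$ embeds $\bigoplus_D\Ext^1_B(D,D)$ into the dual space of $B$. By Lemma \ref{Lem:stable}, we have $2f_\xi=f_\xi-f_\xi\circ\sigma$. Proposition \ref{Prop:key} and Lemma \ref{Lem:block} show that the image lies in the span of the functions $\delta_\mu$, where $\mu$ runs over the partitions counted by $N_e$. This proves the inequality.

If $\xi\neq0$, then $f_\xi(x)\neq0$ for some $x\in G$, and $\bar x$ has exactly one cycle of length divisible by $p$. So $\xi$ does not split over $\langle x\rangle$. Hence it does not split over the Sylow $p$-subgroup of $\langle x\rangle$. The image of this subgroup in $S_n$ is generated by a power of that cycle.
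\end{proof}

\subsection{Example: basic spin modules}\label{SS_example}
We now show that the hypothesis of Theorem \ref{Thm:main} is needed. Let $p$ divide $n$. Take $G=\tS_n$ if $n$ is even and $G=\tA_n$ if $n$ is odd, so that the partition $(n)$ is admissible. By a result of Wales, \cite{W}, the two distinct characters $\chi^\pm_{(n)}$ reduce modulo $p$ to the same simple module $D$. In particular, $D\cong D^\sigma$.

Realize these characters by matrix representations $\rho_\pm$ over a discrete valuation ring with uniformizer $\pi$. Choose the bases so that $\rho_+\equiv\rho_-$ modulo $\pi^r$ with $r\geqslant1$ as large as possible. The maximum exists because the characters are different. The reduction of $\pi^{-r}(\rho_+-\rho_-)$ is a deformation of $D$, and it is not inner by the maximality of $r$. So $\Ext^1_G(D,D)\neq0$. For $n=p$ we have $N_e=1$, and the bound of Theorem \ref{Thm:bound} is attained.

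\end{document}
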